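# The Noether–Lefschetz problem for ample and spanned line bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $L$ be an ample line bundle on a normal complex projective threefold $X$, spanned by a subspace $V\subseteq H^0(X,L)$. A necessary and sufficient condition is given for the very general element of $|V|$ to have the same class group as $X$. If the image of $X$ under $|V|$ is not covered by lines, the condition is that the adjoint forms satisfy no linear relation with rational coefficients along a very general fibre. It is deduced that, when the image has large degree, exceptions occur only if it is covered by lines, by cubic surfaces or by quartic surfaces, and all three cases occur. For $A$ ample and spanned, the exceptions among the systems $|dA|$ are listed for $d\ge 3$, and also for $d=2$ when $X$ is regular.

## Introduction

Let $X$ be a normal complex projective threefold and let $|V|$ be a base point free linear system of ample divisors on $X$, with $V\subseteq H^0(X,L)$. The Noether–Lefschetz problem asks when the restriction $\mathrm{Cl}(X)\to \mathrm{Cl}(Y)$ is an isomorphism for a very general $Y\in |V|$. Dimension three is the critical one, since in higher dimension this is always true, see [RS1].

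When $X$ is smooth and $|V|$ gives an embedding, which we call the *classical case*, the answer is due to Moishezon [M]. The restriction is an isomorphism if and only if $b_2(Y)=b_2(X)$ or $h^{2,0}(Y)>h^{2,0}(X)$. The second condition is equivalent to $h^0(K_X+L)\neq 0$. The proof depends on the irreducibility of the monodromy on the vanishing cohomology, which comes from the irreducibility of the dual variety.

For a system which is only ample and spanned, the locus of singular elements can be reducible, see [LPS], and Moishezon's statement is false. For instance, take a finite cover of a smooth quadric threefold. The pull-backs of the hyperplane sections inherit two rulings, however positive $K_X$ is.

The closest earlier result is a theorem of Ravindra and Srinivas [RS2], extending work of Joshi [Jo]. It gives the isomorphism when $(\phi_*K_X)(1)$ is globally generated, where $\phi:X\to\mathbb P^N$ is the morphism defined by $V$. For smooth $X$ this covers $L=dA$ with $A$ ample and spanned and $d\ge4$. Multiples of very ample line bundles on normal threefolds are treated by Ji [Ji]. As far as we know, no necessary and sufficient condition was available in the ample and spanned case.

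We give such a condition in Section 1, see Theorem 1.4. The sections of $K_X+L$ can be compared at the different points of a general fibre of $\phi$. The theorem says that new divisor classes on $Y$ come from the linear relations *with rational coefficients* among these values, and it gives the rank of the group of new classes. For smooth $X$, the hypothesis of [RS2] excludes even the relations with complex coefficients. As a consequence, if $K_X$ is trivial and the image is not covered by lines, a complete system has the Noether–Lefschetz property exactly when it is birational.

In Section 2 we consider the complete systems $|dA|$. The property fails for $|3A|$ if and only if $h^0(3A)=20$. On a regular threefold it fails for $|2A|$ if and only if $h^0(2A)=4h^0(A)-6$.

In Section 3 we prove, with no assumption on $K_X$ or on the singularities, that the property holds when $\deg\phi(X)>60^3$, unless $\phi(X)$ is covered by lines or by surfaces of degree three or four. Examples show that none of these cases can be removed, and that there are further exceptions of small degree. Theorem 1.4 applies in every degree, but we do not obtain an explicit list of the exceptions of small degree, and we have not tried to optimize the constant.

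Two tools are used. The first is Brylinski's theorem on the Radon transform [Br]. It restores the irreducibility of the monodromy once the vanishing cohomology is split under the Galois group of $\phi$. The second is the non-vanishing of adjoint systems, which we need for each representation of this group separately. We obtain it from Hilbert polynomials in Section 2, and from the method of Ein–Lazarsfeld, Angehrn–Siu and Helmke [EL], [AS], [H] in Section 3.

## 0. Background material

**(0.0)** We work over $\mathbb C$ and write line bundles additively. Throughout, $X$ is an irreducible normal projective threefold, $L$ is an ample line bundle on $X$, and $V\subseteq H^0(X,L)$ is a subspace of dimension $N+1$ spanning $L$. Let $\phi:X\to\mathbb P^N$ be the associated finite morphism, $\Sigma$ its image, $W$ the normalization of $\Sigma$, and $H$ the pull-back of $\mathcal O(1)$ to $W$.

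A tilde denotes a projective resolution of singularities. If $M$ maps to $\mathbb P^N$ and $s\in|V|$, then $M_s$ is the preimage of the hyperplane $s$. For general $s$ the surface $X_s$ is irreducible and normal. We say that $(X,L,V)$ *satisfies* (NL) if $\mathrm{Cl}(X)\to\mathrm{Cl}(X_s)$ is an isomorphism for very general $s$.

We call $\Sigma$ *ordinary* if its dual variety is a hypersurface. Equivalently, a general hyperplane tangent at a general point cuts a surface with an ordinary double point there. By biduality, $\Sigma$ is ordinary if it is not covered by lines.

**(0.1)** Let $Z$ be the normalization of $W$ in a Galois closure of $\mathbb C(X)/\mathbb C(W)$, with group $G$, and write $X=Z/G_X$. Choose $\tilde Z$ equivariantly and let $g:\tilde Z\to W$ be the natural map. We also write $L$ for $g^*H$. Fix a smooth dense open set $U\subseteq\Sigma$ over which $\tilde Z\to\Sigma$ is finite and étale.

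The letter $\rho$ always denotes an irreducible representation of $G$ over $\mathbb Q$. For a rational or complex $G$-module $E$, we write $E[\rho]$ for the image of the corresponding central idempotent of $\mathbb Q[G]$. We say that $\rho$ *occurs in* $X$ if $\rho^{G_X}\ne0$. Put
$$\mathcal K_\rho=(g_*\omega_{\tilde Z})[\rho].$$
This is a nonzero torsion-free sheaf on $W$. By the Grauert–Riemenschneider and Kawamata–Viehweg theorems, for every line bundle $B$ on $W$ we have
$$H^i(W,\mathcal K_\rho\otimes B)=H^i(\tilde Z,K_{\tilde Z}+g^*B)[\rho],$$
and this group vanishes if $i>0$ and $B$ is ample. We call $\rho$ *degenerate* if $H^0(\mathcal K_\rho\otimes H)=0$.

A rational $3$-form is regular on a resolution exactly when it is locally square integrable. Hence $H^0(K_{\tilde Z}+L)^{G_X}=H^0(K_{\tilde X}+L)$. For the same reason, $\mathcal K_\rho$ is the direct image of $\omega_{\tilde W}$ when $\rho$ is trivial.

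**(0.2)** For a normal projective variety $M$, let $I(M)$ be the quotient of $H^2(\tilde M,\mathbb Q)$ by the classes of the exceptional divisors. It is a polarizable Hodge structure with $I^{2,0}=H^0(\Omega^2_{\tilde M})$. Its Hodge classes are the classes of Weil $\mathbb Q$-divisors.

We can view $I(M)$ as the image of $H^2(\tilde M,\mathbb Q)$ in $H^2(M_{\rm reg},\mathbb Q)$. It coincides with the intersection cohomology group $IH^2(M,\mathbb Q)$. Indeed, the latter injects into $H^2(M_{\rm reg},\mathbb Q)$ by the cosupport condition, and the two images agree by the decomposition theorem. In particular, $I$ of a finite quotient is obtained by taking invariants.

Suppose now that $M$ is a threefold finite over $\Sigma$ and that $s$ is general. The pair $(M_{\rm reg},M_{\rm reg}\cap M_s)$ is $2$-connected [GM, Part II, 1.2]. So restriction is bijective on $H^1$ and injective on $H^2$, with any coefficients. The complement of $M_{\rm reg}\cap M_s$ in $M_s$ is finite. We define
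$$\mathrm{Van}(M_s)=I(M_s)/I(M),\qquad \mathrm{Van}=\mathrm{Van}(Z_s).$$
Then $\mathrm{Van}(X_s)=\mathrm{Van}^{G_X}$.

**Lemma 0.3.** *For general $s$, the map $r:\mathrm{Cl}(X)\to\mathrm{Cl}(X_s)$ is injective. Its cokernel is free, of rank equal to the dimension of the space of Hodge classes in $\mathrm{Van}(X_s)$.*

*Proof.* By [RS1, Thm. 1], $r$ is injective with finitely generated cokernel.

The Kummer sequence identifies the $m$-torsion of $\mathrm{Cl}(X)$ with $H^1(X_{\rm reg},\mu_m)$ and embeds $\mathrm{Cl}(X)/m$ in $H^2(X_{\rm reg},\mu_m)$. The same holds for $X_s$. By (0.2), $r$ is therefore bijective on $m$-torsion and injective modulo $m$. If $my=r(x)$, then $x=mx'$ for some $x'$, and the torsion element $y-r(x')$ lies in the image of $r$. Thus the cokernel is free.

The divisible group $\mathrm{Pic}^0(\tilde X_s)$ maps to zero in the cokernel. The rank now follows from (0.2), because taking Hodge classes is exact on polarizable Hodge structures. $\square$

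**(0.4)** Let $p$ and $q$ be the projections of the incidence variety to $\mathbb P^N$ and $|V|$. For a perverse sheaf $K$ on $\mathbb P^N$ with complex coefficients, put
$$R^0K={}^p\mathcal H^0\big(Rq_*p^*K[N-1]\big).$$
Brylinski's theorem states that $R^0$ induces an equivalence between the categories of perverse sheaves modulo the constant ones, see [Br] or [KW, Ch. IV]. In particular, if $K$ is simple, then $R^0K$ has at most one non-constant composition factor.

If $K$ is the intersection complex of a local system $\mathbb L$ on $U$, then on a dense open subset of $|V|$ the sheaf $R^0K$ is, up to shift, the local system with fibres $IH^2(\Sigma_s,\mathbb L)$.

## 1. Vanishing cohomology and adjoint forms

The spaces $\mathrm{Van}$ form a variation of Hodge structure on a dense open subset of $|V|$. Let $\Pi$ be the fundamental group of this subset. Its action commutes with that of $G$.

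**Proposition 1.1.** *For every $\rho$, the $\mathbb Q[G\times\Pi]$-module $\mathrm{Van}[\rho]$ is zero or simple.*

*Proof.* The total space of the family $\{\tilde Z_s\}$ is a projective bundle over $\tilde Z$. By Deligne's theorems [D, §4], the $\Pi$-module $H^2(\tilde Z_s,\mathbb Q)$ is semisimple and its invariants come from $\tilde Z$. Hence its quotient $\mathrm{Van}$ has no trivial composition factor.

Since $Z\to\mathbb P^N$ is finite, the direct image of the intersection complex of $Z$ is $\bigoplus_\chi\chi\otimes K_\chi$. Here $\chi$ runs over the complex irreducible representations of $G$, and $K_\chi$ is the intersection complex of an irreducible local system on $U$. By (0.4), the $\Pi$-module $\mathrm{Hom}_G(\chi,I(Z_s)_{\mathbb C})$ has at most one nontrivial composition factor. Therefore $\mathrm{Van}_\chi=\mathrm{Hom}_G(\chi,\mathrm{Van}_{\mathbb C})$ is zero or simple. So each nonzero summand of
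$$\mathrm{Van}[\rho]_{\mathbb C}=\bigoplus_{\chi\subseteq\rho_{\mathbb C}}\chi\otimes \mathrm{Van}_\chi$$
is a simple $G\times\Pi$-module.

A nonzero rational submodule of $\mathrm{Van}[\rho]$ contains a copy of $\rho$. Its complexification thus meets every summand, and so contains all of them. $\square$

**Proposition 1.2.** *We have $\mathrm{Van}[\rho]^{2,0}=0$ if and only if $\rho$ is degenerate.*

*Proof.* Adjunction and (0.1) give the equivariant exact sequence
$$0\to H^0(K_{\tilde Z})\to H^0(K_{\tilde Z}+L)\to H^0(K_{\tilde Z_s})\to H^1(K_{\tilde Z})\to0 .$$
By Serre duality and Hodge symmetry, $H^1(K_{\tilde Z})[\rho]$ and $H^0(\Omega^2_{\tilde Z})[\rho]$ have the same dimension. Hence
$$\dim \mathrm{Van}[\rho]^{2,0}=h^0(\mathcal K_\rho\otimes H)-h^0(\mathcal K_\rho).$$
This is zero if $\rho$ is degenerate.

Conversely, suppose that it is zero, and take independent sections $s,s'\in V$. Then $sH^0(\mathcal K_\rho)=s'H^0(\mathcal K_\rho)$, so multiplication by $s'/s$ is an endomorphism of $H^0(\mathcal K_\rho)$. It has no eigenvector, since $\mathcal K_\rho$ is torsion-free. Thus both terms vanish. $\square$

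**Proposition 1.3.** *If $\Sigma$ is ordinary, then $\mathrm{Van}[\rho]\neq0$ for every $\rho$.*

*Proof.* Take a hyperplane section with an ordinary double point at some $w\in U$. For a general nearby $s$, the vanishing spheres at the preimages of $w$ are disjoint in $\tilde Z_s$. They have self-intersection $-2$ and are permuted simply transitively by $G$. So their classes span a regular representation on which the intersection form is nondegenerate.

These classes are orthogonal to the exceptional curves and to the classes coming from $\tilde Z$. Hence their span injects into $\mathrm{Van}$. $\square$

Let $w\in U$ be very general and let $\phi^{-1}(w)=\{x_1,\dots,x_e\}$. Since $\phi$ is étale over $w$, the values $\omega(x_i)$ of a section $\omega\in H^0(K_{\tilde X}+L)$ all lie in the same line, the fibre of $K_U+H$ at $w$. A *relation* is a nonzero vector $(a_1,\dots,a_e)\in\mathbb Q^e$ such that
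$$\sum_i a_i\,\omega(x_i)=0\qquad\text{for all }\omega\in H^0(K_{\tilde X}+L).$$

**Theorem 1.4.** *Let $(X,L,V)$ be as in (0.0) and let $s$ be very general.*

(1.4.1) *The group $\mathrm{Cl}(X_s)/\mathrm{Cl}(X)$ is free of rank $\sum\dim\mathrm{Van}[\rho]^{G_X}$, where the sum is over the degenerate $\rho$.*

(1.4.2) *Property* (NL) *holds if and only if $\mathrm{Van}[\rho]=0$ for every degenerate $\rho$ occurring in $X$.*

(1.4.3) *If there is no relation, then* (NL) *holds. If $\Sigma$ is ordinary, in particular if it is not covered by lines, the converse is true.*

*Proof.* At a very general point the Hodge classes of a variation form a subspace stable under monodromy. Here this subspace is also stable under $G$. By Proposition 1.1, either $\mathrm{Van}[\rho]$ contains no nonzero Hodge class or it consists of Hodge classes. By Proposition 1.2 the latter happens exactly when $\rho$ is degenerate. Taking $G_X$-invariants and using Lemma 0.3, we get (1.4.1) and (1.4.2).

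By Proposition 1.3, to prove (1.4.3) it is enough to show that a relation exists if and only if some degenerate $\rho$ occurs in $X$. Let $\varepsilon\in\mathbb Q[G]$ be the averaging idempotent of $G_X$. A point $z\in\tilde Z$ over $w$ identifies the fibre $\phi^{-1}(w)$ with $G/G_X$, and hence identifies $\mathbb Q^e$ with $\mathbb Q[G]\varepsilon$. A nonzero element $a\in\mathbb Q[G]\varepsilon$ is a relation when $a\omega$ vanishes at $z$ for all $\omega\in H^0(K_{\tilde Z}+L)$.

Since $\mathbb Q[G]$ is countable and $z$ is very general, this means that $a$ annihilates $H^0(K_{\tilde Z}+L)$. The annihilator is a two-sided ideal, namely the sum of the simple factors of $\mathbb Q[G]$ belonging to the degenerate $\rho$. It meets $\mathbb Q[G]\varepsilon$ nontrivially exactly when one of these $\rho$ occurs in $X$. $\square$

We give two consequences for smooth threefolds.

**Corollary 1.5.** *Suppose that $X$ is smooth and $\phi$ is birational onto its image. Then* (NL) *holds if and only if $h^0(K_X+L)\ne0$, or $(X,L)=(\mathbb P^3,\mathcal O(1))$, or $(X,L)$ is a scroll over a smooth curve.*

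*Proof.* Here $G$ is trivial, so we must show that $\mathrm{Van}=0$ exactly in the last two cases. In those cases $X_s$ is a plane or a $\mathbb P^1$-bundle over a curve, so $\mathrm{Van}=0$.

In all other cases the singular elements of $|V|$ form a set with a component of codimension one, by [LPS, Thm. 2.8] and [LM, Thm. 3.1]. The locus where $d\phi$ has rank $k$ has dimension at most $k$, because $\phi$ is finite. So the pairs $(x,s)$ with $X_s$ singular at $x$ form a set of dimension at most $N-1$. Hence some element of $|V|$ has an isolated singular point. A vanishing sphere in its Milnor fibre gives $\mathrm{Van}\neq0$, as in Proposition 1.3. $\square$

**Corollary 1.6.** *Suppose that $X$ is smooth, $K_X$ is trivial, $V=H^0(X,L)$ and $\Sigma$ is ordinary. Then* (NL) *holds if and only if $\phi$ is birational onto its image.*

*Proof.* Let $\omega$ generate $H^0(K_X)$, so that $H^0(K_X+L)=\omega V$. If $e=1$ there is no relation. Let $e\geq2$. The $G$-average of $\omega$ is a multiple of $\omega$. If it is zero, then $(1,\dots,1)$ is a relation. Otherwise $\omega$ is $G$-invariant and $(1,-1,0,\dots,0)$ is a relation. $\square$

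## 2. Multiples of an ample and spanned line bundle

**(2.0)** In this section $A$ is ample and spanned, $L=dA$ with $d\ge2$, and $V=H^0(X,L)$. Since $V$ contains the products of $d$ sections of $A$, the morphism defined by $|A|$ factors through $W$. So $A$ is the pull-back of an ample and spanned line bundle $A_W$ with $dA_W=H$, and
$$H^0(X,A)=H^0(W,A_W),\qquad H^0(X,dA)=H^0(W,dA_W).\tag{2.0.1}$$
We write $\mathcal K_\rho(t)$ for the twist by $tA_W$, and we set
$$P_\rho(t)=\chi(\mathcal K_\rho(t)),\qquad m_\rho=\operatorname{rk}(\mathcal K_\rho)\,A_W^3,\qquad q_\rho=\dim H^1(\mathcal O_{\tilde Z})[\rho].$$
Let $\delta_\rho$ be $1$ if $\rho$ is trivial and $0$ otherwise.

**Lemma 2.1.** *If $\rho$ is degenerate, then $P_\rho(1)=\dots=P_\rho(d)=0$, the groups $H^0(\mathcal K_\rho)$ and $H^1(\mathcal K_\rho)$ vanish, and*
$$P_\rho(t)=\tfrac16(t-1)(t-2)(m_\rho t+3q_\rho-3\delta_\rho).\tag{2.1.1}$$

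*Proof.* Since $A_W$ is effective, $H^0(\mathcal K_\rho(t))=0$ for $t\le d$. By (0.1), the sheaf $\mathcal K_\rho(t)$ then has no cohomology for $1\le t\le d$.

Let $S\in|A_W|$ be general. The restriction sequences give $H^0(\mathcal K_\rho(2)|_S)=0$ and $H^1(\mathcal K_\rho)\cong H^0(\mathcal K_\rho(1)|_S)$. Multiplication by a general section of $A_W$ embeds $\mathcal K_\rho(1)|_S$ in $\mathcal K_\rho(2)|_S$, so $H^1(\mathcal K_\rho)=0$.

Serre duality on $\tilde Z$ now gives $P_\rho(0)=q_\rho-\delta_\rho$. As $P_\rho$ is a cubic polynomial with leading coefficient $m_\rho/6$, formula (2.1.1) follows. $\square$

The first assertion below is the case known from [RS2]. We include it for completeness.

**Theorem 2.2.** *In the setting of (2.0):*

(2.2.1) *if $d\ge4$, then* (NL) *holds;*

(2.2.2) *if $d=3$, then* (NL) *fails if and only if $h^0(3A)=20$, that is, $(W,A_W)=(\mathbb P^3,\mathcal O(1))$;*

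(2.2.3) *if $d=2$ and $h^1(\mathcal O_{\tilde X})=0$, then* (NL) *fails if and only if $h^0(2A)=4h^0(A)-6$, that is, $A_W$ embeds $W$ as a threefold of minimal degree.*

*Proof.* A cubic polynomial cannot have four roots. So there is no degenerate $\rho$ when $d\geq4$, and (2.2.1) follows.

Next we check that the two forms of each exception agree and that (NL) fails there. Four general sections of $A$ define a finite map to $\mathbb P^3$. Thus $h^0(3A)=20$ exactly when all the sections of $3A$ come from this $\mathbb P^3$.

By Castelnuovo's bound, see [Z, §5], the quadrics of $\mathbb P^n$ cut a space of sections of dimension at least $4(n+1)-6$ on a nondegenerate irreducible threefold. Equality holds exactly for the threefolds of minimal degree, and these are projectively normal. Applying this to the image of $X$ under $|A|$ and using (2.0.1), we get the equivalence of the two conditions in (2.2.3).

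In both cases $\Sigma$ is a Veronese embedding of $W$, so it is ordinary. Moreover $h^0(K_{\tilde W}+dA_W)=0$. This is clear for $d=3$, and for $d=2$ it holds because the curve sections of $W$ are rational. So the trivial representation is degenerate and (NL) fails.

Conversely, suppose that (NL) fails, and let $\rho$ be a degenerate representation occurring in $X$. If $d=3$, then $0=P_\rho(3)=m_\rho+q_\rho-\delta_\rho$. Hence $\rho$ is trivial and $A_W^3=1$, which gives $(W,A_W)=(\mathbb P^3,\mathcal O(1))$.

Let $d=2$. We have $H^1(\tilde Z,\mathbb Q)^{G_X}=H^1(\tilde X,\mathbb Q)=0$. Since $\rho$ occurs in $X$, this forces $q_\rho=0$.

Assume first that $\rho$ is nontrivial. Let $\pi:W\to\mathbb P^3$ be given by four general sections of $A_W$. By Lemma 2.1 and Serre duality, $\pi_*\mathcal K_\rho(t)$ has no cohomology for $t=0,1,2$. Therefore $\pi_*\mathcal K_\rho$ is a direct sum of copies of $\mathcal O(-3)$, see [ES, Prop. 2.1]. Duality for finite morphisms gives an equivariant isomorphism
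$$(\pi g)_*\mathcal O_{\tilde Z}\cong\mathcal Hom\big((\pi g)_*\omega_{\tilde Z},\,\mathcal O(-4)\big).$$
Indeed, it holds outside codimension two, and both sides are reflexive. So $((\pi g)_*\mathcal O_{\tilde Z})[\rho]$ is a sum of copies of $\mathcal O(-1)$. The same is true of its $G_X$-invariant part, which is a nonzero direct summand. Thus $A$ has a section on $X$ which is not $G$-invariant, contradicting (2.0.1).

Hence $\rho$ is trivial. Let $C\subset S\subset W$ be a general curve section and a general surface section of $(W,A_W)$. By adjunction,
$$g(C)-1=P_\rho(2)-2P_\rho(1)+P_\rho(0)=-1 .$$
On a normal projective variety of dimension at least two, $H^1$ of the inverse of an ample line bundle vanishes. So $H^1(\mathcal O_S)=H^1(\mathcal O_W)=0$, and then $h^0(A_W)=A_W^3+3$. It follows that $|A_W|$ maps $W$ birationally onto a threefold of minimal degree. This threefold is normal and the map is finite, so the map is an isomorphism. $\square$

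## 3. The exceptions of large degree

**(3.0)** Let $M\subseteq\mathbb P^N$ be an irreducible subvariety. By a *divisor of degree $t$* on $M$ we mean $c\operatorname{div}(F|_M)$, where $F$ is a form not vanishing on $M$, $c\geq0$ is rational and $t=c\deg F$. We consider singularities of pairs only at smooth points of $M$, and refer to [K] for their basic properties.

For a smooth point $x\in M$, let $\tau(M,x)$ be the infimum of the degrees of the divisors whose non-klt locus has $x$ as an isolated point. We will use the usual count of parameters: if $\mu^{\dim M}<\deg M$, there is a divisor of degree $1$ with multiplicity at least $\mu$ at $x$.

**Lemma 3.1.** *If $\tau(\Sigma,w)<1$ for some $w\in U$, then no $\rho$ is degenerate.*

*Proof.* Take a divisor of degree less than $1$ whose non-klt locus has $w$ as an isolated point, and let $D$ be its pull-back to $\tilde Z$. Then $L-D$ is nef and big. The preimages of $w$ are isolated zeros of the multiplier ideal of $D$. By Nadel's theorem, $H^0(K_{\tilde Z}+L)$ surjects onto the sum of the fibres of $K_{\tilde Z}+L$ at these points. This sum is the regular representation of $G$. $\square$

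**Lemma 3.2.** *Let $D$ be a divisor of degree $t$ on $M$ which is log canonical near the smooth point $x$. Suppose that its non-klt locus near $x$ is an irreducible subvariety $T$, smooth at $x$. Let $\Theta$ be a divisor of degree $u$ on $T$, and assume one of the following:*

(3.2.1) *$T$ has codimension one, $D=T+D'$, and $(T,D'|_T+\Theta)$ is klt on a punctured neighbourhood of $x$ but not log canonical at $x$;*

(3.2.2) *$T$ is a curve, $x$ is a general point of $T$, and $\operatorname{ord}_x\Theta>1$.*

*Then $\tau(M,x)\le t+u$.*

*Proof.* Write $\Theta=c\operatorname{div}(F|_T)$. For $k\gg0$ let $F'$ be a general form of degree $k\deg F$ vanishing on $T$, and put
$$\bar\Theta=\tfrac ck\operatorname{div}\big((F^k+F')|_M\big).$$
Then $\bar\Theta|_T=\Theta$. By Bertini's theorem, $D+\bar\Theta$ is klt outside $T$ in a neighbourhood of $x$.

In case (3.2.1), adjunction and inversion of adjunction show that $D+\bar\Theta$ is not log canonical at $x$, and that it is plt at the nearby points of $T\setminus\{x\}$.

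In case (3.2.2), $\bar\Theta$ misses the nearby points of $T\setminus\{x\}$. On a log resolution of $D$, take a divisor $E$ of discrepancy $-1$ dominating $T$. As $x$ is general, no component of the fibre $E_x$ lies in another component of the boundary. The pull-back of $\bar\Theta$ to $E$ has coefficient greater than $1$ along $E_x$. By adjunction on $E$, the divisor $D+\bar\Theta$ is not log canonical at $x$.

In both cases, for small $\eta>0$, the divisor $(1-\eta)D+\bar\Theta$ is klt on a punctured neighbourhood of $x$ and is not klt at $x$. $\square$

**Lemma 3.3.** *Let $T\subset\mathbb P^N$ be an irreducible surface of degree at least $5$, and let $x$ be a smooth point lying on no line of $T$. Then $\tau(T,x)<19/20$.*

*Proof.* Since $2.23^2<5$, there is a divisor $\Theta$ of degree $1$ with multiplicity $\mu\ge2.23$ at $x$. Its log canonical threshold $c$ at $x$ satisfies $1/\mu\le c\le2/\mu$.

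Suppose that $x$ is a log canonical centre of $c\Theta$. Add a small multiple of a general hyperplane section through $x$, and then decrease $c$ slightly. This makes $x$ an isolated point of the non-klt locus, so $\tau(T,x)\le c<9/10$.

Otherwise $c\Theta$ is plt at $x$. Then $c\Theta=\Gamma+\Theta'$ with $\Gamma$ a curve smooth at $x$, and $\operatorname{ord}_x(\Theta'|_\Gamma)\ge c\mu-1$. We have $\deg\Gamma\ge2$. So for every rational $u>(2-c\mu)/2$ there is a divisor of degree $u$ on $\Gamma$ with order greater than $2-c\mu$ at $x$. By (3.2.1),
$$\tau(T,x)\le c+\frac{2-c\mu}{2}=1-c\Big(\frac\mu2-1\Big)\le\frac12+\frac1\mu<\frac{19}{20}.\qquad\square$$

**Theorem 3.4.** *Let $(X,L,V)$ be as in (0.0), with $\deg\Sigma>60^3$. Then* (NL) *holds unless $\Sigma$ is covered by lines, by cubic surfaces or by quartic surfaces.*

*Proof.* Suppose that $\Sigma$ is not so covered. Planes and quadric surfaces are covered by lines. Hence the lines and the surfaces of degree at most four in $\Sigma$ fill a proper closed subset, which we remove from $U$.

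Take a point of $U$ and a divisor of degree $1/20$ with multiplicity at least $3$ there. Multiplying by the log canonical threshold, we get a divisor $D$ of degree at most $1/20$ which is log canonical but not klt at that point. Let $T$ be a component of its non-klt locus through the point, and let $w\in T\cap U$ be general.

If $T$ is a point, then $\tau(\Sigma,w)\le1/20$. If $T$ is a curve, its degree is at least $2$, and (3.2.2) gives $\tau(\Sigma,w)\le1/20+1/2$.

If $T$ is a surface, its degree is at least $5$ and $D=T$ near $w$. By Lemma 3.3 there is a divisor of degree less than $19/20$ on $T$ whose non-klt locus has $w$ as an isolated point. A slightly larger multiple of it satisfies (3.2.1). Hence $\tau(\Sigma,w)<1$.

In all cases we conclude by Lemma 3.1 and Theorem 1.4. $\square$

Each of the three exceptions appears in arbitrarily large degree.

**Examples 3.5.** Let $C$ be a smooth curve of positive genus and let $B$ be a very ample line bundle of large degree on $C$.

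(3.5.1) *Lines.* Let $S$ be a smooth projective surface not covered by lines, and take the Segre embedding of $X=S\times\mathbb P^1$. Then $X_s$ is a blow-up of $S$ at $\deg S$ points, so (NL) fails.

(3.5.2) *Cubics.* Take $X=\mathbb P^2\times C$ and $V=\langle x^3,y^3,z^3,xyz\rangle\otimes H^0(B)$. Then $\Sigma$ is the product of $C$ with a cubic surface containing only three lines, and $G=\mathbb Z/3$. All the sections of $K_X+L$ are invariant. So $(1,-1,0)$ is a relation and (NL) fails.

(3.5.3) *Quartics.* Let $(J,\Theta)$ be the Jacobian of a curve of genus two. Take $X=J\times C$ with the complete system of $\mathcal O(2\Theta)\boxtimes B$. Then $\Sigma$ is the product of $C$ with a Kummer quartic, so it is not uniruled. All the sections of $K_X+L$ are invariant under $-1_J$. Hence (NL) fails, although $K_X+L$ is ample and spanned.

The assumption on the degree cannot be dropped either.

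**Example 3.6.** Let $(X,\Theta)$ be a principally polarized abelian threefold of Picard number one, and let $V=H^0(2\Theta)$. Then $\Sigma=X/\pm1$ has degree $24$. It is not uniruled, and every surface in it has degree at least $12$.

The sections of $2\Theta$ are even and the holomorphic $3$-form is odd. So the trivial representation is the only degenerate one. The involution acts freely on $X_s$, which has Euler number $48$. Hence $b_1(\Sigma_s)=0$ and $b_2(\Sigma_s)=22$, while $b_2(X)=15$. By (1.4.1), the very general element of $|2\Theta|$ has Picard number $1+7=8$.

We close by comparing the results with the classical case, for $X$ smooth.

| | $\phi$ an embedding | $L$ ample and spanned by $V$ |
|---|---|---|
| $\Sigma$ not covered by lines | (NL) iff $h^0(K_X+L)\neq0$ | (NL) iff there is no relation |
| $K_X$ trivial, $V$ complete, $\Sigma$ ordinary | (NL) holds | (NL) iff $\phi$ is birational |
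| $V=H^0(3A)$, $A$ spanned | fails iff $(X,A)=(\mathbb P^3,\mathcal O(1))$ | fails iff $h^0(3A)=20$ |
| $V=H^0(2A)$, $A$ spanned, $X$ regular | fails iff $(X,A)$ has minimal degree | fails iff $h^0(2A)=4h^0(A)-6$ |
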